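# Small-Noise Selection of the Least Stable Periodic Point in Transition Path Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Lin and Zhou proposed two criteria for deciding from which point of a stable periodic orbit a noise-induced transition starts, and evaluated them numerically for the logistic map. We derive their small-noise behaviour for circle maps and orbits of any period. The answer depends on the ratio of the window width $\delta$ to the noise amplitude $\sigma$. For $\delta\ll\sigma$ the last-passage distribution has an explicit limit that does not depend on the target set. For $\sigma\ll\delta\ll1$ a different explicit index excludes certain periodic points and gives the logarithmic frequency of the others. If the optimal path is unique, the selected point is a periodic function of $\log\delta$, and for $\delta$ proportional to $\sigma$ the distribution is asymptotically periodic in $\log\sigma$. The two criteria agree whenever the last-passage distribution is sufficiently concentrated. For the period-2 orbit of the logistic map, wide windows can select the lower point for $3.1298\ldots<\alpha<3.3219\ldots$ (endpoints rounded), and cannot outside the closure of this interval. In the example $\alpha=3.08$ of Cao, Lin and Zhou, both criteria select the upper point for all sufficiently small noise.

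**Keywords:** random logistic map, transition path theory, last-passage distribution, small-noise limit, log-periodicity

## 1. Introduction

A weakly perturbed system stays near a stable periodic orbit for a very long time and then leaves in a rare excursion. Large deviation theory gives the exponential cost of the excursion. That cost is the same from every point of the orbit, so it does not say which point the excursion starts from.

Cao, Lin and Zhou [1] approached this question through transition path theory [2, 3]. They surround the periodic points $\xi_1,\dots,\xi_T$ by windows of half-width $\delta$ and consider transitions from the windows to a distant set $B$. Their first criterion selects the point with the largest probability $p_i$ of being the last one visited. Their second selects the point where the path with the widest bottleneck starts. For the logistic map they computed both, for noise amplitudes between $0.01$ and $0.04$. The criteria sometimes disagree, and at $\alpha=3.08$ the second changes its answer twice as $\sigma$ decreases. These computations do not show whether either criterion settles as $\sigma\to0$, or whether the ranking is independent of $\delta$ and $B$, as expected in [1].

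We answer these questions with two local quantities. Let $v_i$ be the periodic solution of $v_{i+1}=F'(\xi_i)^2v_i+1$, where $F$ is the map, and put
$$M_i=\max_{1\le m\le T}\ |(F^m)'(\xi_i)|\,\frac{v_i}{v_{i+m}} .$$

- If $\delta\ll\sigma$, then $p_i$ is asymptotically proportional to $v_i^{-1/2}$ (Theorem 1).
- If $\sigma\ll\delta\ll1$, then $p_i\to0$ whenever $M_i>1$. The average of $p_i$ over $\log\delta$ is asymptotically proportional to $\log^+(1/M_i)$ (Theorem 2).

These laws hold for every target and need no assumption on the global dynamics. Theorem 3 uses the optimal path to treat individual values of $\delta$, including fixed $\delta$ and the crossover $\delta\asymp\sigma$. Proposition 1 carries the concentration results over to the second criterion. For the logistic map we verify the hypotheses on the optimal path by hand and obtain exact thresholds in $\alpha$ (Theorems 4 and 5). In particular, the ranking is in general not independent of the window width.

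Section 2 sets up the problem and Section 3 reviews related work. Section 4 contains the general theory. Section 5 applies it to the logistic map, and Section 6 is a discussion.

## 2. The randomly perturbed map

Let $D=\mathbb R/\mathbb Z$, with distance $|x-y|$, and consider
$$X_{n+1}=F(X_n)+\sigma\eta_n \pmod 1,$$
where the $\eta_n$ are independent standard normal variables. The map $F:D\to D$ is Lipschitz, and is $C^3$ near a periodic orbit $\xi=(\xi_1,\dots,\xi_T)$. Indices are taken modulo $T$, with $F(\xi_i)=\xi_{i+1}$. We write $a_i=F'(\xi_i)$ and assume that $\Lambda=\prod_i a_i$ satisfies $|\Lambda|<1$. The transition density is
$$P(x,y)=(2\pi\sigma^2)^{-1/2}\sum_{l\in\mathbb Z}e^{-(y-F(x)+l)^2/2\sigma^2}.$$
We take $(X_n)_{n\in\mathbb Z}$ stationary, with invariant density $\pi$.

The target $B$ is a fixed nonempty finite union of closed arcs of positive length, disjoint from $\xi$. The windows are $A_i=[\xi_i-\delta,\xi_i+\delta]$, and $A=\bigcup_iA_i$. Throughout, $\delta\le\delta_0$, where the windows of half-width $\delta_0$ are disjoint from each other and from $B$. Constants $c,C>0$ may change from line to line.

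We recall the objects of [1]. Let $q^+$ and $q^-$ be the forward and backward committors of the $A$-$B$ transition. Put $h(x)=\int P(x,y)q^+(y)\,dy$, so that $h=q^+$ outside $A\cup B$. The transition rate and the last-passage probabilities are
$$\kappa=\int_A\pi h,\qquad p_i=p_i(\sigma,\delta)=\frac1\kappa\int_{A_i}\pi h. \tag{2.1}$$
The reactive current $J(x,y)=q^-(x)\pi(x)P(x,y)q^+(y)$ satisfies
$$\int_D\big(J(x,y)-J(y,x)\big)\,dy=\pi(x)h(x)\mathbf 1_A(x),\qquad x\notin B. \tag{2.2}$$
The effective current is $J^+(x,y)=\max\{J(x,y)-J(y,x),0\}$. The competency $z^*(A_i,B)$ is the supremum of $\min_kJ^+(\omega_k,\omega_{k+1})$ over finite paths $\omega$ from $A_i$ to $B$.

A point $\xi_i$ maximizing $p_i$ is a **most-probable-last-passage periodic point** (MPLP). A point maximizing $z^*(A_i,B)$ is a **maximum competency periodic point** (MCPP).

Let $Y_k=X_{-k}$ be the reversed chain, $\mathbb P_y^-$ its law given $Y_0=y$, and $\tau_E=\min\{k\ge1:Y_k\in E\}$. Summing over the length of the transition and using stationarity gives
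$$\kappa p_i=\mathbb P\big(Y_0\in B,\ \tau_A<\tau_B,\ Y_{\tau_A}\in A_i\big). \tag{2.3}$$

The cost of a step is $L(x,y)=\frac12|y-F(x)|^2$, and the cost of a path is the sum over its steps. We use three elementary facts.

- **(E1)** The functions $\log P$ (in each variable), $\log\pi$ and $\log h$ are $C\sigma^{-2}$-Lipschitz.
- **(E2)** Near $\xi$, both $(\log\pi)''$ and $(\log h)''$ are at least $-C\sigma^{-2}$.
- **(E3)** The function $V_\sigma=-\sigma^2\log\pi$ satisfies $\min V_\sigma\to0$ and $V_\sigma(y)=\min_x[V_\sigma(x)+L(x,y)]+o(1)$, uniformly in $y$.

For $P$, the bounds in (E1) and (E2) follow by differentiation. They are preserved by positive mixtures, the second by Hölder's inequality, and so pass to $\pi$ and $h$. Fact (E3) follows from (E1) and $\pi=\pi P$ by Laplace's method.

## 3. Related works

### 3.1. Large deviations and prehistory

The exponential asymptotics of perturbed maps are given by the Freidlin–Wentzell theory [6] and Kifer's discrete-time version of it [7]. Weak-noise invariant densities, including Gaussian peaks with variances $\sigma^2v_i$, are studied in [8, 9]. The recursion for optimal paths of a map is used in [10]. Lemmas 1(a) and 4 below are versions of these known facts, proved in the form we need.

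That the past of a large fluctuation concentrates on an optimal path is the prehistory principle of [13]; see [14] for a recent discrete-time treatment. Our Lemma 2 follows the past all the way down to the noise scale.

For limit cycles, Lin, Yu and Zhou [11] approximate the quasi-potential near the cycle by a periodic Riccati equation. De la Cruz et al. [12] compare simulated exit angles with the minimum action path and report a discrepancy near the cycle. Reactive exit distributions of diffusions are studied in [4], and transition path theory was extended to periodically driven chains in [5]. To our knowledge, the small-noise behaviour of $p_i$ and of the MCPP has not been determined before.

### 3.2. Cycling

Day [15] discovered that the law of the first exit through an *unstable* periodic orbit rotates with $\log\sigma$. Maier and Stein [16] explained such oscillations by the geometric approach of the optimal path to the orbit, and Berglund and Gentz [17] found the limiting profile. The same geometric idea underlies Theorem 3. Our problem concerns the last visit to the *stable* orbit, and there some points of the orbit can be skipped altogether.

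## 4. Transition path theory at small noise

### 4.1. The MPLP for narrow windows

Let $\gamma_i$ be the $N(0,v_i)$ density. The linearized chain on $\mathbb Z_T\times\mathbb R$ moves from $(i,z)$ to $(i+1,a_iz+\eta)$, with $\eta$ standard normal. Its invariant density is $\gamma_i(z)/T$. Its time reversal moves from $(i+1,z)$ to
$$\Big(i,\ b_iz+\sqrt{v_i/v_{i+1}}\;\eta\Big),\qquad b_i=a_i\frac{v_i}{v_{i+1}}. \tag{4.1}$$

**Lemma 1.** *As $\sigma\to0$, the following hold locally uniformly in $z$.*

*(a) $\pi(\xi_i+\sigma z)/\pi(\xi_1)\to\gamma_i(z)/\gamma_1(0)$.*

*(b) If $\delta/\sigma\to0$, then $h(\xi_i+\sigma z)/h(\xi_1)\to1$.*

*Proof.* The kernels $Q_{\sigma,i}(z,z')=\sigma P(\xi_i+\sigma z,\xi_{i+1}+\sigma z')$ converge locally uniformly to the positive kernel $Q$ of the linearized chain.

For (b), let $f_\sigma(i,z)$ be the multiple of $h(\xi_i+\sigma z)$ with $\sum_i\int_{-1}^1f_\sigma(i,z)\,dz=1$. For each $R$ and small $\sigma$,
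$$f_\sigma(i,z)\ge\int_{\delta/\sigma<|z'|<R}Q_{\sigma,i}(z,z')f_\sigma(i+1,z')\,dz'. \tag{4.2}$$
By (E2), $e^{Cz^2}f_\sigma(i,z)$ is convex, so the normalization bounds $f_\sigma(i,0)$. Then (4.2) at $z=0$ bounds $f_\sigma$ in $L^1(-R,R)$. Nonnegative convex functions that are bounded in $L^1_{\rm loc}$ are locally bounded and equi-Lipschitz. Hence every sequence of the $f_\sigma$ has a subsequence converging locally uniformly to a continuous $f\ge0$, with $f\not\equiv0$ and $f\ge Qf$.

Such an $f$ is constant. Indeed, $f_t=\min(f,t)$ satisfies $f_t\ge Qf_t$, and integration against the invariant law gives equality. For the stationary linearized chain $(\zeta_n)$ this implies $\mathbb E\big(f_t(\zeta_1)-f_t(\zeta_0)\big)^2=0$. Since $Q$ is positive, $f_t$ is constant for every $t$. This proves (b).

For (a), apply the same compactness argument to $\pi(\xi_i+\sigma z)$, with $\pi=\pi P$ in place of (4.2). Any limit satisfies $f\ge fQ$. Thus $f/\gamma$ is superharmonic for the chain (4.1), and is constant for the same reason. ∎

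**Theorem 1.** *If $\sigma\to0$ and $\delta/\sigma\to0$, then for every target $B$*
$$p_i\longrightarrow\frac{v_i^{-1/2}}{\sum_{j}v_j^{-1/2}} .$$

*Proof.* Insert Lemma 1 into (2.1). ∎

**Remark 1.** The width may be exponentially small, and $\Lambda=0$ is allowed. The proof also applies unchanged on a torus of any dimension, with balls as windows. The weight $v_i^{-1/2}$ becomes $(\det\Sigma_i)^{-1/2}$, where $\Sigma_{i+1}=DF(\xi_i)\Sigma_iDF(\xi_i)^{\mathsf T}+I$.

### 4.2. The MPLP for wide windows

In this subsection $\Lambda\ne0$. Fix $\rho<1$ larger than every $|a_i|\sqrt{v_i/v_{i+1}}$. For small $r_0$ put
$$U_i=\{|x-\xi_i|\le r_0\sqrt{v_i}\},\qquad U=\bigcup_iU_i,\qquad\varepsilon_0=(1-\rho)r_0 .$$
Then
$$|F'|\sqrt{v_i}\le\rho\sqrt{v_{i+1}}\ \text{ on }U_i,\qquad F(U_i)+[-\varepsilon_0,\varepsilon_0]\subset U_{i+1}. \tag{4.3}$$

Consider a backward path $(y_k)$ with jumps $u_k=y_k-F(y_{k+1})$. It is stationary for the cost when
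$$u_{k+1}=F'(y_{k+1})\,u_k. \tag{4.4}$$
Near $(\xi_{i+1},0)$ this defines a $C^2$ map $(y_k,u_k)\mapsto(y_{k+1},u_{k+1})$, with linearization $(e,u)\mapsto((e-u)/a_i,\,a_iu)$. Its multipliers over one period are $1/\Lambda$ and $\Lambda$, and its stable line at $(\xi_i,0)$ is $u=e/v_i$.

The stable manifold is therefore a $C^2$ graph over $y$. It defines a $C^2$ map $G$ near $\xi$ whose orbits satisfy (4.4), with $G(\xi_{i+1})=\xi_i$ and $G'(\xi_{i+1})=b_i$. Like $F$, this map contracts at rate $\rho$ in the weighted distance $|x-\xi_i|/\sqrt{v_i}$.

Define $\beta_0=1$ and $\beta_l=b_{-l}\beta_{l-1}$ for $l\in\mathbb Z$, so that $\beta_{l+T}=\Lambda\beta_l$. Let $N_j=[\xi_j-r,\xi_j+r]$ and $N=\bigcup_jN_j$, with $r\ll r_0$. For $y\in N_j$,
$$e_k:=G^k(y)-\xi_{j-k}=\theta(y)\,\beta_{k-j}\,\big(1+O(\rho^k)\big). \tag{4.5}$$
Here $\theta$ is continuous and vanishes only on $\xi$. This follows by multiplying the relations $e_{k+1}=b_{j-k-1}e_k(1+O(e_k))$.

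**Lemma 2.** *Let $r_0$, and then $r$, be small enough, and put $n=\lfloor\sigma^{-1/2}\rfloor$. For all $y\in N$, $k\le n$ and $t>0$,*
$$\mathbb P_y^-\big(|Y_k-G^k(y)|>t\sigma\big)\le Ce^{-ct^2}+Ce^{-cn}.$$

*Proof.* Let $y\in N_j$. The measure $\mathbb P_y^-$ is the stationary law of the past, weighted by $P(X_{-1},y)/\pi(y)$. Write $u_k=\sigma\eta_{-k-1}$ for the noise that produces $X_{-k}$, and set
$$\mathcal G=\{X_{-2n}\in U_{j-2n},\ \ |u_k|\le\varepsilon_0\text{ for }1\le k<2n\}.$$

*Step 1: localization.* By stationarity and (4.3),
$$\sum_i\mathbb P(X_0\notin U_i,X_1\in U_{i+1})=\sum_i\mathbb P(X_0\in U_i,X_1\notin U_{i+1})\le2\pi(U)e^{-\varepsilon_0^2/2\sigma^2}.$$
On $\mathcal G^c\cap\{X_0\in U_j\}$, one of the last $2n$ steps is either such an entrance, or starts in $U$ and has noise larger than $\varepsilon_0$. Also $P(x,y)\le C\sigma^{-2}\int_{U_j}P(x,y')\,dy'$ by (E1). Therefore
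$$\mathbb P_y^-(\mathcal G^c)\le Cn\sigma^{-2}e^{-\varepsilon_0^2/2\sigma^2}\,\pi(U)/\pi(y).$$
Since $U$ is attracted uniformly to $\xi$, (E1) and (E3) give $V_\sigma(y)\le\min_UV_\sigma+Cr+o(1)$. Choosing $Cr<\varepsilon_0^2/4$, we get $\mathbb P_y^-(\mathcal G^c)\le e^{-c/\sigma^2}$.

*Step 2: a convex action.* Let $x_k(u)$ be the position at time $-k$ of the path started from $\xi_{j-2n}$ at time $-2n$ and driven by $u=(u_1,\dots,u_{2n-1})$. Put $\Phi(u)=F(x_1(u))$. On $\mathcal G$ we have $|Y_k-x_k(u)|\le C\rho^n$ for $1\le k\le n$.

Under the stationary law, $u$ is independent of $X_{-2n}$. So under $\mathbb P_y^-(\cdot\mid\mathcal G)$ its density on $[-\varepsilon_0,\varepsilon_0]^{2n-1}$ is, up to a uniform factor $1+o(1)$, proportional to $e^{-S(u)/\sigma^2}$, where
$$S(u)=\tfrac12|u|^2+\tfrac12(y-\Phi(u))^2 .$$

For $l\ge k$ we have $\partial_lx_k=\prod_{m=k+1}^{l}F'(x_m)$, and $\partial_lx_k=0$ for $l<k$. Differentiate this product and use (4.3). Every partial derivative of $x_k$ of order at most three is then $O(\rho^{l-k})$, where $l$ is its largest index. Hence the first three derivatives of $x_k$ and $\Phi$ are bounded in Euclidean norm, uniformly in $n$, $k$ and small $r_0$. Since $|y-\Phi|\le Cr_0$, for small $r_0$ we obtain
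$$\tfrac12I\le S''\le CI,\qquad\|S'''\|\le C$$
on the cube.

Let $u^*$ consist of the jumps of the path $(G^k(y))$. For small $r$ they are at most $\varepsilon_0/2$ in size. We have $x_k(u^*)=G^k(y)+O(\rho^{2n})$, so (4.4) gives $|\nabla S(u^*)|\le C\rho^n$.

*Step 3: Gaussian comparison.* Put $\zeta=(u-u^*)/\sigma$ and $H=S''(u^*)$. On the whole cube,
$$\sigma^{-2}(S(u)-S(u^*))\ge\tfrac14|\zeta|^2-o(1).$$
On the ball $|\zeta|^2\le Kn$, which lies in the cube, the left side equals $\frac12\zeta^{\mathsf T}H\zeta+o(1)$, because $\sigma n^{3/2}\to0$.

For large $K$, the normalizing integral in $\zeta$ is thus at least $C^{-n}$, and the integral outside the ball is at most $C^ne^{-Kn/8}$. So the exterior of the ball has probability at most $e^{-n}$. On the ball, the density of $\zeta$ is at most twice the $N(0,H^{-1})$ density, and
$$Y_k-G^k(y)=\sigma\,\nabla x_k(u^*)\cdot\zeta+O(\sigma^2n).$$
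The linear form has bounded variance under $N(0,H^{-1})$, and $\sigma^2n=o(\sigma)$. This proves the lemma. ∎

Let $\nu_\sigma$ be the law of $Y_{\tau_N}$ given $\{Y_0\in B,\ \tau_N<\tau_B\}$. It does not depend on $\delta$. Let $\Pi_i(y)$ be the $\mathbb P_y^-$-probability that the first point of $Y_0,Y_1,\dots$ in $A\cup B$ lies in $A_i$. For $\delta<r$, (2.3) and the strong Markov property give
$$p_i=\frac{\int\Pi_i\,d\nu_\sigma}{\sum_j\int\Pi_j\,d\nu_\sigma}. \tag{4.6}$$

**Lemma 3.** *There is $r'>0$ such that $\nu_\sigma\{\operatorname{dist}(\cdot,\xi)<r'\}\le e^{-c/\sigma^2}$ for small $\sigma$.*

*Proof.* The measure $\nu_\sigma$ is the last-passage law of the $N$-$B$ transition. Its density is proportional to $\int_{D\setminus N}\pi(x)P(x,y)q_N^+(y)\,dy$, where $q_N^+$ is the corresponding committor.

For $y\notin N$ we have $|y-\xi_{i+1}|\ge r$. Since $a_i\ne0$, there is a fixed small $\varepsilon$ such that one of the two points $x'=\xi_i\pm\varepsilon$ satisfies
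$$\tfrac12\varepsilon^2+L(x',y)\le L(\xi_i,y)-3c .$$
By (E3), the values of $V_\sigma$ on $\xi$ agree up to $o(1)$, and $V_\sigma(x')\le V_\sigma(\xi_i)+\frac12\varepsilon^2+o(1)$. For $|x-\xi_i|<r'$ with $r'$ small, (E1) now gives
$$\pi(x)P(x,y)\le e^{-c/\sigma^2}\int_N\pi(x'')P(x'',y)\,dx''.$$
Integrate in $x$, and in $y$ against $q_N^+$. ∎

We have $M_i=\max_{m\ge1}|b_i\cdots b_{i+m-1}|$. Hence $\min_{l'<l}|\beta_{l'}|=|\beta_l|/M_i$ when $l\equiv-i \pmod T$. Define
$$E_i=\bigcup_{l\equiv-i}\big[\log|\beta_l|,\ \log|\beta_l|-\log M_i\big),\qquad\lambda_i=\frac{\log^+(1/M_i)}{\log(1/|\Lambda|)} .$$
The intervals are empty if $M_i\ge1$. A number $t$ lies in $E_i$ exactly when the least $l$ with $\log|\beta_l|\le t$ satisfies $l\equiv-i$. So the sets $E_i$ partition $\mathbb R$, have period $\log(1/|\Lambda|)$, and have densities $\lambda_i$. In particular $\sum_i\lambda_i=1$.

We write $\mathcal E$ for any bound of the form $Ce^{-c\delta^2/\sigma^2}+Ce^{-c/\sqrt\sigma}$.

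**Theorem 2.** *Let $\Lambda\neq0$, and let $B$ be any target.*

*(a) If $M_i>1$, then $p_i\le\mathcal E$ whenever $\delta$ and $\sigma/\delta$ are small enough.*

*(b) For every $i$,*
$$\lim_{\sigma\to0}\ \frac1{\log(1/\sigma)}\int_\sigma^{\delta_0}p_i(\sigma,\delta)\,\frac{d\delta}{\delta}=\lambda_i .$$

*Proof.* Fix $\varepsilon>0$ and put
$$E_i^\varepsilon=\bigcup_{l\equiv-i}\big[\log|\beta_l|-\varepsilon,\ \log|\beta_l|-\log M_i+\varepsilon\big].$$
Let $y\in N_j$ with $\operatorname{dist}(y,\xi)\ge r'$, and let $k_*$ be the first $k$ with $|e_k|\le\delta/2$. Then $k_*=O(\log(1/\sigma))$, and $|e_k|\ge c\rho^{k-k_*}\delta$ for $k\le k_*$. Fix $\varepsilon'\ll\min(\varepsilon,1)$. By Lemma 2 and a union bound, outside an event of probability $\mathcal E$,
$$|Y_k-G^k(y)|\le\varepsilon'|e_k|\qquad\text{for all }k\le k_* . \tag{4.7}$$

On (4.7) the chain enters $A$ before $B$, at some time $k\le k_*$, through the window $A_i$ with $i\equiv j-k$. This time tends to infinity uniformly as $\delta\to0$. Put $l=k-j$. The chain is in $A$ at time $k$ and outside $A$ at the $T$ preceding times. So for small $\delta$, (4.5) and (4.7) give
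$$|\theta(y)\beta_l|\le e^\varepsilon\delta,\qquad|\theta(y)\beta_{l-m}|\ge e^{-\varepsilon}\delta\quad(1\le m\le T).$$
Hence $\log(\delta/|\theta(y)|)\in E_i^\varepsilon$. With (4.6) and Lemma 3 we obtain
$$p_i\le\nu_\sigma\big\{y:\ \log(\delta/|\theta(y)|)\in E_i^\varepsilon\big\}+\mathcal E . \tag{4.8}$$

If $M_i>1$, then $E_i^\varepsilon$ is empty for small $\varepsilon$. This proves (a).

For (b), the ranges $\delta<\sigma\log(1/\sigma)$ and $\delta>1/\log(1/\sigma)$ contribute $o(1)$. Integrate (4.8) over the remaining range and apply Fubini's theorem. The upper limit of the average is at most $\lambda_i+2\varepsilon/\log(1/|\Lambda|)$, and hence at most $\lambda_i$. Since $\sum_ip_i=\sum_i\lambda_i=1$, the limit exists and equals $\lambda_i$. ∎

### 4.3. Optimal paths and the selected point

To treat an individual value of $\delta$ we must locate $\nu_\sigma$, which requires global information.

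**Assumption 1.** From every point of $D$, the orbit $\xi$ can be reached by paths of arbitrarily small cost.

This holds whenever the basin of $\xi$ is dense. Let $V(y)$ be the infimum of the costs of finite paths from $\xi$ to $y$, and put $V_B=\min_BV$. The function $V$ is Lipschitz and satisfies $V(y)=\min_x[V(x)+L(x,y)]$.

**Definition 1.** An *optimal path* is a sequence $(y_k)_{k\ge0}$, indexed backward in time, such that $y_0\in B$, $V(y_0)=V_B$, and $V(y_k)=V(y_{k+1})+L(y_{k+1},y_k)$ for all $k$.

**Lemma 4.** *Under Assumption 1, $V_\sigma\to V$ uniformly. If $O\subset D^{\mathbb N}$ is open in the product topology and contains all optimal paths, then $\mathbb P(Y\notin O\mid Y_0\in B)\le e^{-c/\sigma^2}$ for small $\sigma$.*

*Proof.* Let $\tilde V$ be a uniform subsequential limit of $V_\sigma$. By (E3), $\min\tilde V=0$, and $\tilde V$ increases along any path by at most its cost. Assumption 1 gives $\tilde V=0$ on $\xi$. So $\psi=V-\tilde V$ is nonnegative and vanishes on $\xi$.

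We use a one-dimensional form of the Sard-type argument of weak KAM theory (cf. [18]). Let $\mathcal A$ be the set of points lying on closed paths of arbitrarily small cost. Moving the endpoint of such a path shows that $f(x')-f(x)\le\frac12|x-x'|^2$ for $x\in\mathcal A$ and $f\in\{V,\tilde V\}$. Thus $|\psi(x)-\psi(x')|\le|x-x'|^2$ on $\mathcal A$, and $\psi(\mathcal A)$ has measure zero.

Suppose $\max\psi>0$. Choose $t\in(0,\max\psi)\setminus\psi(\mathcal A)$ and put $\Omega=\{\psi>t\}$. Given $\varepsilon>0$, Assumption 1 shows that for every large fixed $m$,
$$\mathbb P(X_0\in\Omega,\ X_m\notin\Omega)\ge\exp\Big(-\sigma^{-2}\big(\inf_\Omega\tilde V+\varepsilon+o(1)\big)\Big).$$
By stationarity the left side equals $\mathbb P(X_0\notin\Omega,X_m\in\Omega)$. So there is a path $x_0,\dots,x_m$ with $\psi(x_0)\le t\le\psi(x_m)$ and cost at most $\tilde V(x_m)-\tilde V(x_0)+\varepsilon$.

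The nonnegative numbers $\tilde V(x_k)+L(x_k,x_{k+1})-\tilde V(x_{k+1})$ then sum to at most $\varepsilon$. They bound the increments of $\psi$ from above, so $|\psi(x_k)-t|\le\varepsilon$ for all $k$. The total cost is bounded. As $m\to\infty$, the pigeonhole principle therefore gives segments of the path with vanishing cost and vanishing distance between their endpoints. Letting also $\varepsilon\to0$, we find a point of $\mathcal A$ with $\psi=t$. This contradiction shows $\tilde V=V$.

The conditional density of $(Y_0,\dots,Y_m)$ given $Y_0\in B$ is now $\exp(-(\mathcal S_m+o(1))/\sigma^2)$, where
$$\mathcal S_m=V(y_m)+\sum_{k<m}L(y_{k+1},y_k)-V_B .$$
These functions are continuous, nonnegative and nondecreasing in $m$. They all vanish exactly on optimal paths. By compactness, some $\mathcal S_m$ has a positive minimum on $\{y_0\in B\}\setminus O$, which gives the second claim. ∎

**Assumption 2.** There is exactly one optimal path. It avoids $B$ for $k\ge1$ and converges to $\xi$.

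Let $(Z_l)_{l\in\mathbb Z}$ be the two-sided solution of the recursion (4.1) with $Z_l\sim N(0,v_{-l})$. For $\Lambda\ne0$, $d>0$ and $t\ne0$, define
$$\Psi_i(d,t)=\mathbb P\big(\text{the least }l\in\mathbb Z\text{ with }|t\beta_l+Z_l|\le d\text{ satisfies }l\equiv-i\big).$$
The least index exists almost surely, by Borel–Cantelli as $l\to-\infty$ and ergodicity as $l\to+\infty$. It is almost surely constant near any given $t$. So $\Psi_i$ is continuous in $t$. It is also even in $t$, and $\Psi_i(d,\Lambda t)=\Psi_i(d,t)$.

**Theorem 3.** *Let Assumption 1 hold.*

*(a) Fix $\delta$. Suppose that for every optimal path, the sequence $y_1,y_2,\dots$ enters the interior of $A_i$ before it meets $B$ or another window. Then $1-p_i\le e^{-c/\sigma^2}$ for small $\sigma$.*

*Suppose in addition that $\Lambda\ne0$ and that Assumption 2 holds. Then $y_k-\xi_{j-k}\sim\theta_*\beta_{k-j}$ as $k\to\infty$, for some integer $j$ and some $\theta_*\ne0$, and the following hold.*

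*(b) Let $\delta\to0$ and $\delta/\sigma\to\infty$. If $\log(\delta/|\theta_*|)$ stays in the intervals forming $E_i$, at distance bounded below from their endpoints, then $1-p_i\le\mathcal E$.*

*(c) For fixed $d>0$, we have $p_i(\sigma,d\sigma)=\Psi_i(d,\theta_*/\sigma)+o(1)$ as $\sigma\to0$.*

*Proof.* The condition in (a) defines an open set of sequences. So (a) follows from Lemma 4 and (2.3).

For the rest, choose $r$ so that no $y_k$ lies on $\partial N$, and let $y_m$ be the first point of the optimal path in $N$. By Lemma 4, $\nu_\sigma$ gives exponentially small mass to the complement of any neighbourhood of $y_m$. By Lemma 3, $y_m\notin\xi$. Comparing Lemmas 2 and 4 shows that $y_{m+k}=G^k(y_m)$. The stated asymptotics follow from (4.5), with $\theta_*=\theta(y_m)$. Part (b) follows from (4.8), applied with small $\varepsilon$ to every index other than $i$.

For (c), take any sequence $\sigma\to0$. Pass to a subsequence and choose integers $m_\sigma\to\infty$ such that $\theta_*\Lambda^{m_\sigma}/\sigma\to t\neq0$. Let $y_m\in N_{j'}$, start $Y$ from $\nu_\sigma$, and put
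$$W_l^\sigma=\sigma^{-1}\big(Y_{l+j'+m_\sigma T}-\xi_{-l}\big).$$

By Lemma 2 and (4.5), the finite-dimensional laws of $W^\sigma$ are tight. In any limit $W$, the variables $W_l-t\beta_l$ have Gaussian tails uniformly in $l$. By Lemma 1(a), the rescaled reversed transition densities converge locally uniformly to those of (4.1). So $W$ is a Markov chain with that kernel, and $W_l-t\beta_l$ obeys the same recursion. Iterating this contracting recursion from $l=-\infty$ shows that $(W_l-t\beta_l)$ has the law of $Z$.

The union bound used for (4.7) shows that the probability of meeting $A\cup B$ before index $l=-K$ tends to zero as $K\to\infty$, uniformly for small $\sigma$. The limit chain enters $[-d,d]$ at a finite index and almost surely avoids $\pm d$. Hence $\int\Pi_i\,d\nu_\sigma\to\Psi_i(d,t)$. Now use (4.6) and the continuity and periodicity of $\Psi_i$. ∎

**Remark 2.** Suppose $M_i<1$, and let $d\to\infty$ with $\log(d/|t|)$ fixed at the midpoint of an interval of $E_i$. Then $\Psi_i(d,t)\to1$. So if two indices have $M_i<1$ and $d$ is large, the MPLP for $\delta=d\sigma$ changes infinitely often as $\sigma\to0$.

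### 4.4. Competency and the MCPP

The first inequality below is the cut argument of network flow theory, applied to the effective current.

**Proposition 1.** *For all $\sigma$ and $\delta$, $\max_iz^*(A_i,B)\ge4\kappa$. For small $\sigma$ and $\delta\ge\sigma^2$,*
$$z^*(A_j,B)\le C\sigma^{-4}\kappa\,p_j .$$
*In that range, every MCPP $\xi_j$ therefore has $p_j\ge c\sigma^4$.*

*Proof.* Let $z>\max_iz^*(A_i,B)$. Let $\mathcal R$ consist of $A$ and all points reachable from $A$ along edges with $J^+>z$. Then $\mathcal R\cap B=\emptyset$. The set $\mathcal R\setminus A$ is open, because $J^+(x,\cdot)$ is continuous outside $A\cup B$. Integrate (2.2) over $\mathcal R$. The contribution of $\mathcal R\times\mathcal R$ cancels, and so
$$\kappa=\int_{\mathcal R}\int_{D\setminus\mathcal R}\big(J(x,y)-J(y,x)\big)\,dy\,dx\le z\,|\mathcal R|\,(1-|\mathcal R|)\le z/4 .$$

For the second inequality, the first edge of a path gives
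$$z^*(A_j,B)\le\sup_{x\in A_j,\ y\notin A}\pi(x)P(x,y)q^+(y).$$
By (E1), the logarithm of this function is $C\sigma^{-2}$-Lipschitz on $A_j\times I$, for each component $I$ of $B$ or of $D\setminus(A\cup B)$. Each such rectangle has sides at least $\sigma^2$. So every value of the function is at most $C\sigma^{-4}$ times its integral over $A_j\times D$, which is $\kappa p_j$. ∎

### 4.5. Comments on the two criteria

If $1-p_i=o(\sigma^4)$ and $\delta\ge\sigma^2$, then $\xi_i$ is both the unique MPLP and the unique MCPP for small $\sigma$. This applies in Theorem 3(a). It applies in Theorem 3(b) as soon as
$$\frac{\delta}{\sigma\sqrt{\log(1/\sigma)}}\to\infty. \tag{4.9}$$
Under (4.9), Theorem 2(a) also shows that a point with $M_i>1$ is not an MCPP for small $\delta$. In these regimes, any disagreement between the two criteria of the kind seen in [1] is an effect of finite noise.

## 5. Application to the random logistic map

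Let $F(x)=\alpha x(1-x)$ with $3<\alpha<1+\sqrt6$, and let $B=[0,\delta_b]\cup[1-\delta_b,1]$ with $0<\delta_b\le0.05$. This includes all the targets used in [1].

It is classical that every orbit either converges to the period-2 orbit $\xi_1<\xi_2$, or lands on one of the fixed points $0$ and $x_f=1-1/\alpha\in(\xi_1,\xi_2)$; see [19]. The basin of $\xi$ is therefore dense, and Assumption 1 holds.

Put
$$s=\sqrt{(\alpha-3)(\alpha+1)}\in(0,\sqrt2),\qquad\mu=\frac{s^2+3}4,\qquad w=\alpha\big(x-\tfrac12\big).$$
In the coordinate $w$ the map is $w\mapsto\mu-w^2$, and the periodic points are $\bar w_1=(1-s)/2$ and $\bar w_2=(1+s)/2$. Hence
$$a_1=s-1,\qquad a_2=-1-s,\qquad\Lambda=1-s^2,\qquad\frac{v_1}{v_2}=\frac{s^2+2s+2}{s^2-2s+2}. \tag{5.1}$$
The superstable case $s=1$ is $\alpha=1+\sqrt5$.

### 5.1. Optimal paths in the period-2 case

Let $g=1-\alpha/4$ and $I_0=[g,1-g]$. The maximum of $F$ is $1-g$.

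**Proposition 2.** *Let $3<\alpha\le3.35$ and $s\ne1$.*

*(a) Every optimal path avoids $B$ for $k\ge1$ and converges to $\xi$.*

*(b) If $s<1$, every optimal path has an index $m$ with the following properties. The points $y_0,\dots,y_m$ lie outside $I_0$. The points $y_{m+1},y_{m+3},\dots$ increase in $(\frac12,\xi_1)$. The points $y_{m+2},y_{m+4},\dots$ exceed $\xi_2$.*

*(c) Assumption 2 holds for all but countably many $\delta_b$.*

*Proof.* Note that $0.1625\le g<1/4$. Let $(y_k)$ be an optimal path.

*Step 1: the endpoint.* Take $\delta'<\delta_b$ with $F(\delta')>\delta_b$. Then $F$ maps $[\delta',1-\delta']$ into $D\setminus B$. So a path from $\xi$ first enters the arc $[-\delta',\delta']$ by a jump that starts outside $B$. Stopping this jump at $\partial B$ saves at least $\frac12(\delta_b-\delta')^2$. Hence $V>V_B$ on the interior of $B$.

It follows that $y_0\in\partial B$, and that no jump of the path meets the interior of $B$. If $y_k\in\partial B$ for some $k\ge1$, all jumps from $y_k$ to $y_0$ would vanish, giving $y_0=F^k(y_k)\notin B$. So $y_k\notin B$ for $k\ge1$. The jumps $u_k=y_k-F(y_{k+1})$ are thus ordinary differences in $[0,1]$, with $u_0\ne0$. By minimality they satisfy (4.4).

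*Step 2: the large jump.* We have
$$\frac{|\xi_1-\frac12|}{g}=\frac{2|1-s|}{\alpha(4-\alpha)}\le\frac23 .$$
For $s<1$ this follows from $\alpha(4-\alpha)\ge3-s^2\ge3(1-s)$. For $s>1$ it follows from $s<3/2$ and $\alpha(4-\alpha)>2$.

Thus $V_c:=V(\frac12)\le\frac12(2g/3)^2$. Also $V_c>0$, by (4.3). For $x\ge1-g$ we have $V(x)\le V_c+\frac12(x-1+g)^2$. Consequently $2V_B\le\frac{13}9g^2$, so every $|u_k|<5g/4$. Since $u_k\ge y_k-1+g$, the same bound on $V$ gives
$$y_k>1-g\ \Longrightarrow\ V(y_{k+1})\le V_c,\quad\text{with equality only if }y_{k+1}=\tfrac12 . \tag{5.2}$$

Outside $I_0$ we have $|F'|>3/2$. Since the jumps are bounded, (4.4) shows that there is a first index $m+1\ge1$ with $y_{m+1}\in I_0$. Then $F(y_{m+1})\ge F(g)=\alpha^2g/4>9g/4$. So $y_m>g$, and therefore $y_m>1-g$ and $u_m>0$.

In fact $u_m>2g/3$. Otherwise $y_m\le1-g/3$, and $|u_k|\le4g/9$ for $k<m$. The map $F$ sends $[g/3,1-g/3]$ into $[11g/12,1-g]$. So $y_m,\dots,y_0$ would all lie in $[g/3,1-g/3]$, which misses $B$. We conclude that
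$$V(y_k)>V_c\quad(k\le m),\qquad V(y_k)\le V_c\quad(k>m). \tag{5.3}$$

*Step 3: sublevel sets.* Multiply all jumps of a finite path from $\xi$ by a factor in $[0,1]$. This does not increase the cost, and it moves the endpoint continuously to $\xi$. Hence every component of a set $\{V<\lambda\}$ contains a periodic point.

Let $\Gamma=\{V<V_c\}$. It contains neither $\frac12$ nor any point of $B$. If $s<1$, both periodic points exceed $\frac12$, so $\Gamma\subset(\frac12,1)$.

If $s>1$, put $t=\mu-1\in(0,0.131)$ and consider the disjoint intervals
$$I_1=\{|w|\le3t\},\qquad I_2=\{1+\tfrac t2-9t^2\le w\le1+\tfrac{3t}2\}.$$
One step of the map, followed by a jump of size at most $t/2$ in $w$, sends $I_1$ into $I_2$. It sends $I_2$ into $[-\frac52t-\frac94t^2,\ \frac t2+18t^2]\subset I_1$.

We have $\bar w_1=-t/\bar w_2\in I_1$. A single jump from $\bar w_2$ to $\sqrt\mu$ leads to $w=0$ at the next step, and its size is $|\bar w_1|/(\bar w_2+\sqrt\mu)<t/2$. So all paths from $\xi$ with cost close to $V_c$ or smaller have jumps below $t/2$, and $\{V\le V_c\}\subset I_1\cup I_2$. This union contains no fixed point, and $\Gamma\subset(I_1\cap\{w<0\})\cup I_2$.

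In both cases, $\Gamma$ contains no pair of points $x$ and $1-x$.

*Step 4: the tail.* Since $u_k\to0$, the set of limit points of $(y_k)$ is closed and forward invariant. It avoids $0$, so it contains $x_f$ or $\xi$. If it contains $\xi$, then (4.3) with arbitrarily small $r_0$ shows that the path converges to $\xi$.

Let $s>1$. Step 3 excludes $x_f$, so the path converges to $\xi$. If $y_{m+1}=\frac12$, then (4.4) would give $u_k=0$ and $V(y_k)=V_c>0$ for all $k>m$, contradicting the convergence. By (5.2), $y_k\in\Gamma$ for $k>m$.

Let $s<1$. If $y_{m+1}=\frac12$, then $(y_k)_{k>m}$ is a backward orbit of $F$. Now $F(I_0)\subset(\frac12,1)$, because $\mu-\mu^2>0$, and points above $1-g$ have no preimage. So $y_k<g$ for $k\ge m+2$, and $y_k\to0$. This contradicts Step 1. So again $y_k\in\Gamma$ for $k>m$.

Still for $s<1$, all jumps are now nonzero, so $V(y_k)$ is positive and strictly decreasing. Thus $u_k^2<2V(y_k)\le\operatorname{dist}(y_k,\xi)^2$, and $F(y_{k+1})$ lies on the same side of each periodic point as $y_k$. Since $y_m>\xi_2$ and $F$ decreases on $(\frac12,1)$, we get $y_{m+1}<\xi_1$, then $y_{m+2}>\xi_2$, and so on. This excludes $x_f$ as a limit point and proves (a).

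If $\frac12<y_{k+2}\le y_k<\xi_1$ for some $k>m$, the component of $\{V<V(y_k)\}$ containing $y_{k+2}$ would contain no periodic point. This proves (b).

*Step 5: uniqueness.* Regard $V_B$ as a function of $b=\delta_b$. Changing the last jump of an optimal path gives
$$V_B(b')\le V_B(b)-|u_0|(b'-b)+\tfrac12(b'-b)^2 .$$
So $V_B(b)-b^2/2$ is concave, and is differentiable outside a countable set. At a point of differentiability, all optimal paths have the same $|u_0|$.

Suppose two such paths $y$ and $y'$ first differ at index $k$. If $k\ge1$, their earlier jumps agree by (4.4), so $F(y_k)=F(y_k')$. In all cases, therefore,
$$y_k'=1-y_k,\qquad|u_k'|=|u_k|,\qquad V(y_k')=V(y_k).$$
By Step 3 these two points are not in $\Gamma$, so $k\le m$ and $k\le m'$. We may assume $y_k>1-g$ and $y'_k<g$, which forces $k<m'$. Then (5.2) gives $V(y'_{k+1})=V(y_{k+1})\le V_c$, contradicting (5.3). This proves (c). ∎

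### 5.2. Comparison of the two points at $\alpha=3.08$

At $\alpha=3.08$ and $\delta=\delta_b=0.01$, the computations in [1] show the MCPP changing near $\sigma=0.0185$ and again near $\sigma=0.0134$. The next theorem shows that these exchanges stop.

**Theorem 4.** *Let $\alpha=3.08$, and fix $\delta\le0.01$ and $\delta_b\le0.05$. For all sufficiently small $\sigma$, we have $p_1\le e^{-c/\sigma^2}$, and $\xi_2$ is the unique MPLP and the unique MCPP.*

*Proof.* Here $s^2=0.3264$, so $0.214<\bar w_1<0.215$ and $\bar w_2>0.785$. Take any optimal path, with $m$ as in Proposition 2(b). For $k>m$, let $e_k$ be the deviation of $y_k$ from $\xi_1$ if $k-m$ is odd, and from $\xi_2$ otherwise. Let $w_k=\alpha(y_k-\frac12)$.

Since $u_m>0$ and the subsequent jumps alternate in sign, $R_k=e_k/u_k$ is positive. Write $\bar w$ for the periodic point associated with $y_{k+1}$. The relations $e_k=u_k-(w_{k+1}+\bar w)e_{k+1}$ and $u_{k+1}=-2w_{k+1}u_k$ give
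$$R_k=1+2w_{k+1}(w_{k+1}+\bar w)R_{k+1}.$$

Let $k$ be the first index with $y_k\in A_1$. Since $A_1\subset I_0$, the number $k-m$ is positive and odd. By Proposition 2(b), for $l=k,k+2,\dots$ we have $0.183<w_l<\bar w_1$ and $w_{l+1}>\bar w_2$. Hence
$$R_l\ge1+2.46\,(1+0.145R_{l+2})\ge3.46+0.35R_{l+2}.$$
Iterating gives $R_k\ge3.46/0.65>5$. Therefore
$$0<y_{k-1}-\xi_2=|e_k|\Big(w_k+\bar w_1+\frac1{2w_kR_k}\Big)<(0.43+0.55)\,\delta<\delta .$$
So every optimal path enters the interior of $A_2$ before it meets $A_1$ or returns to $B$. Apply Theorem 3(a) and Proposition 1. ∎

### 5.3. Bifurcations in $\alpha$

Let $s_+$ be the real root of $s^3+2s=4$, and put
$$\alpha_-=1+\sqrt{8-2\sqrt3}\approx3.1298,\qquad\alpha_+=1+\sqrt{4+s_+^2}\approx3.3219 .$$

**Theorem 5.** *Let $3<\alpha<1+\sqrt6$ and $\sigma\to0$.*

*(a) If $\delta/\sigma\to0$, then $\xi_2$ is eventually the MPLP, and*
$$\frac{p_2}{p_1}\to\sqrt{\frac{s^2+2s+2}{s^2-2s+2}} .$$

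*(b) Let $\alpha\notin[\alpha_-,\alpha_+]$, $\delta\to0$ and $\delta/\sigma\to\infty$. Then $p_2\to1$. Under (4.9), $\xi_2$ is also eventually the unique MCPP.*

*(c) Let $\alpha\in(\alpha_-,\alpha_+)$ and $\alpha\ne1+\sqrt5$. Then the logarithmic average of $p_1$ in Theorem 2(b) tends to*
$$\lambda_1=\frac{\log\big(|s^3+s^2-2|/(s^2-2s+2)\big)}{\log|1-s^2|}\in(0,1).$$
*For all but countably many $\delta_b$, the following also holds. If $\delta=\sigma^\chi$ with $0<\chi<1$, then for each $i\in\{1,2\}$ there is a sequence $\sigma\to0$ along which $p_i\to1$ and $\xi_i$ is the unique MCPP. In particular, both criteria switch infinitely often.*

*Proof.* Part (a) is Theorem 1 together with (5.1). From (5.1) we also get
$$b_1=\frac{s^3+s^2-2}{s^2-2s+2},\qquad b_2=-\frac{s^3-s^2+2}{s^2+2s+2}.$$
Since $s^3<2s^2+2s$, we have $|b_2|<1$. So $M_2<1$ and $M_1=|b_1|$.

The inequality $b_1>-1$ is equivalent to $s^2+2s>2$, that is, to $s>\sqrt3-1$. The inequality $b_1<1$ is equivalent to $s^3+2s<4$. Since $\alpha=1+\sqrt{4+s^2}$, we have $M_1<1$ on $(\alpha_-,\alpha_+)$ and $M_1>1$ outside $[\alpha_-,\alpha_+]$.

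Part (b) and the formula for $\lambda_1$ now follow from Theorem 2 and Proposition 1. Since $\alpha_+<3.35$, Proposition 2 supplies Assumption 2 in case (c). Choose $\sigma\to0$ so that $\log(\sigma^\chi/|\theta_*|)$ runs through the midpoints of the intervals of $E_i$, and apply Theorem 3(b) and Proposition 1. ∎

## 6. Discussion

The least stable point of a periodic orbit depends on the resolution at which the orbit is observed. Below the noise scale, the last-passage law is proportional to the heights of the peaks of the invariant density. Above it, the law is governed by the successive closest approaches of the reversed optimal path to the orbit. The target affects the phase $\theta_*$. It does not affect which points are excluded, or the logarithmic frequencies $\lambda_i$ of the others. The numbers $v_i^{-1/2}$ and $\lambda_i$ are thus two rankings that can be read off from the derivatives of $F$ along the orbit.

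Several cases are not covered. We have not determined the MCPP when (4.9) fails. Theorem 3(b) and (c) exclude optimal transitions that pass through an unstable invariant set in infinite time, although Theorems 1 and 2 apply to them. The laws for wide shrinking windows exclude superstable orbits. Finally, the results are asymptotic, and Theorem 4 gives no numerical value of $\sigma$ below which the exchanges have stopped.
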